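# Inference on Quadratic Forms with Many Covariates and Unrestricted Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variance components, tests of many restrictions and Anderson–Rubin tests all involve a quadratic form in many regression coefficients. Under heteroskedasticity, the general-purpose methods for these problems bound the regression function and are sensitive to nuisance coefficients. We determine how much leverage can be allowed when the coefficients are unrestricted and their number is proportional to the sample size. The form can be estimated at the known-variance rate if leverage is at most one half. Its sampling variance can be estimated without bias and consistently if leverage stays below one third. Neither constant can be improved. The variance estimator extends the Hadamard inversion of Cattaneo, Jansson and Newey from second to fourth moments, and rests on a sharp inequality for the resulting linear system. It yields asymptotically exact confidence intervals, and an asymptotically exact test for few or many restrictions in the presence of many controls.

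*Keywords:* quadratic forms, variance components, many instruments, many controls, heteroskedasticity, leverage.

## 1 Introduction

Many empirical questions concern a large set of regression coefficients taken together. A labor economist asks how dispersed firm effects are. A study of heterogeneity asks whether several hundred interactions are zero. A study with many weak instruments asks whether they predict the structural residual once the controls are accounted for. Each question is about a quadratic form
$$\theta=\mu'B\mu$$
in a model
$$y=\mu+u,\qquad \mu=W\gamma, \tag{1}$$
where $W$ is an $n\times K$ matrix, $K$ may be proportional to $n$, and the errors are independent with unknown and unequal variances.

The leading methods leave observations out. Kline, Saggio and Sølvsten (2020) obtain an unbiased estimator of $\theta$ in this way. Anatolyev and Sølvsten (2023) estimate its variance by leaving out three observations at a time, and Yap (2025) and Kolesár, Min, Wang and Zhang (2026) extend that approach to instrumental variables and clustered data. These procedures multiply residuals by outcome levels. They therefore react to coefficients that do not enter $\theta$, and their theory restricts the size of $\mu$. Least squares inference on a single coefficient needs no such restriction.

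An estimator of $\theta$ that is invariant to those coefficients is known. Kolesár et al. (2026, Section 2) regard its invariance as desirable but set it aside, partly because it may not exist. Standard errors are a harder problem, because its variance involves products $\sigma_i^2\sigma_j^2$ of error variances. To our knowledge, no estimator of that variance has been shown to be consistent for general designs with $K\propto n$ and $\gamma$ unrestricted.

We settle both questions in terms of the largest leverage $h$.

1. If $h\le1/2$, the invariant estimator exists and attains the known-variance rate for every $\gamma$. For any larger bound on $h$, there are designs in which no estimator improves on the order of the plug-in bias.
2. If $h$ is bounded below $1/3$, we construct an invariant variance estimator that is exactly unbiased. It is consistent for every $\gamma$ under the usual negligibility condition for asymptotic normality. At $h=1/3$ there is a design in which no variance estimator is consistent.

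We also give a test of linear restrictions that has asymptotically exact size whether the restrictions are few or many. In that test the one-third condition applies only to the controls.

Our method comes from Cattaneo, Jansson and Newey (2018, henceforth CJN), who study standard errors for a fixed number of coefficients. Expected squared residuals are a known linear function of the error variances. CJN invert that function and use a leverage bound to control the inverse. The individual variance estimates are inconsistent, but the required average is consistent. Their estimator goes back to Hartley, Rao and Kiefer (1969) and Rao (1970), and their invertibility condition to Horn and Horn (1975). We apply the same program to products of squared residuals. The main difficulty is to control the inverse of this larger system, which we do with a sum-of-squares argument.

Several other papers are close to ours. Chao, Swanson and Woutersen (2023) use the Hadamard correction for instrumental variables, with cluster dummies and $o(\sqrt n)$ further controls. Mikusheva and Sun (2024) propose the statistic used in Section 4.3, with a normal critical value for a diverging number of instruments. Cai, Li and Guo (2026) use a similar correction in fixed-effects panels. Lim, Wang and Zhang (2024) give a test for few or many instruments when the controls are not too numerous. Anscombe (1961) used fourth powers of residuals to estimate kurtosis under identically distributed errors. Leave-three-out methods remain useful alongside ours, since with a bounded regression function they cover many designs with $h\ge1/3$.

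Section 2 constructs the estimators. Section 3 states the assumptions and gives examples. Section 4 contains the results and Section 5 concludes. All proofs are in the Appendix.

## 2 Overview of Results

Let $P$ be the projection onto the columns of $W$, and let $M=I-P$ and $h=\max_iP_{ii}$. We take $B$ symmetric with $B=PBP$, which loses no generality. Write $\odot$ for the entrywise product, $D_x$ for the diagonal matrix with diagonal $x$, and $\operatorname{dg}(X)$ for the diagonal of $X$. The symbol $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\langle X,Y\rangle=\operatorname{tr}(X'Y)$.

Let $\hat u=My$, $q=\hat u\odot\hat u$ and $H=M\odot M$. If $\sigma^2$ is the vector of error variances, then $\mathbb E[q]=H\sigma^2$. The CJN estimator is
$$\tilde\sigma^2=\kappa q,\qquad \kappa=H^{-1}.$$
The plug-in estimator $y'By$ has bias $\operatorname{dg}(B)'\sigma^2$. Subtracting an estimate of this bias gives
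$$\hat\theta=y'Ay,\qquad A=B-MD_xM,\qquad Hx=\operatorname{dg}(B). \tag{2}$$
The matrix $A$ has zero diagonal and satisfies $A\mu=B\mu$.

Now let $A$ be any symmetric matrix with zero diagonal and columns $a_i$, and put $b=A\mu$. Then $y'Ay-\mu'A\mu=2b'u+u'Au$ has mean zero and variance
$$V=4\sum_ib_i^2\sigma_i^2+2\sum_{i,j}A_{ij}^2\sigma_i^2\sigma_j^2. \tag{3}$$
The product $\tilde\sigma_i^2\tilde\sigma_j^2$ is a biased estimator of $\sigma_i^2\sigma_j^2$, because its factors are correlated. To remove the bias, define the symmetric matrix $S$ by
$$S_{ij}=\sigma_i^2\sigma_j^2\quad(i\ne j),\qquad S_{ii}=\mathbb E[u_i^4]/3.$$
For symmetric $X$ and $Y$, independence gives
$$\mathbb E[(u'Xu)(u'Yu)]=\operatorname{dg}(X)'S\operatorname{dg}(Y)+2\langle X\odot Y,S\rangle. \tag{4}$$
Hence $\mathbb E[qq']=\mathcal H(S)$, where $\mathcal H$ is the self-adjoint map on symmetric matrices given by
$$\mathcal H(s)=HsH+2\mathcal X(s),\qquad \mathcal X(s)_{kl}=\sum_{i,j}s_{ij}M_{ik}M_{jk}M_{il}M_{jl}. \tag{5}$$
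This map is the fourth-order counterpart of $H$. If it is invertible, then
$$\tilde S=\mathcal H^{-1}(qq')$$
is unbiased for $S$ and does not depend on $\gamma$.

Let $G_i=MD_{\kappa_i}M$, where $\kappa_i$ is column $i$ of $\kappa$, so that $\tilde\sigma_i^2=u'G_iu$. Our variance estimator is
$$\hat V=4\sum_i\tilde\sigma_i^2(a_i'y)^2-\langle\Gamma,\tilde S\rangle,\qquad \Gamma=2A\odot A+8\sum_iG_i\odot a_ia_i'. \tag{6}$$
The first term is a plug-in estimator, and the second removes its bias exactly. For $A$ in (2), neither $\hat\theta$ nor $\hat V$ changes when $y$ is shifted by a vector $W\gamma_0$ with $BW\gamma_0=0$.

**Remark 1.** Computing $\tilde S$ means solving one linear system. A direct evaluation of $\mathcal H$ takes $O(n^4)$ operations, so the method is costlier than leave-out estimation. Theorem 2 bounds the condition number of the system independently of $n$.

## 3 Setup

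### 3.1 Framework

The design is nonrandom. All quantities may depend on $n$, and limits are taken along arbitrary sequences satisfying the stated conditions. The results are therefore uniform over those conditions.

**Assumption 1 (Sampling).** The errors are independent, with $\mathbb E[u_i]=0$, $\sigma_i^2\ge1/\bar C$ and $\mathbb E[u_i^8]\le\bar C$.

**Assumption 2 (Design).** $h\le\bar h$ for a constant $\bar h<1/3$.

**Assumption 3 (Negligibility).**
$$\frac{\|B\mu\|_\infty^2+\|B\|^2}{\|B\mu\|^2+\|B\|_F^2}\to0.$$

Throughout, $C$ denotes a finite constant that depends only on $\bar C$ and $\bar h$.

### 3.2 Discussion of Assumptions

Assumption 1 allows every observation to have its own error distribution, including its own skewness and kurtosis.

Assumption 2 can be checked from the design. It allows $K/n$ to approach any number below $1/3$, and it imposes no sparsity or randomness on $W$.

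Assumption 3 is the familiar condition that no single observation or eigenvalue dominates the statistic. It is the only assumption that involves $\gamma$, and it does so only through $B\mu$. It is not needed for the test in Section 4.3.

### 3.3 Motivating Examples

#### 3.3.1 Variance Components

A variance or covariance of fixed effects has the form $\gamma'B_0\gamma$. It equals $\mu'B\mu$ with $B=W(W'W)^{-1}B_0(W'W)^{-1}W'$. In a one-way layout, $h\le1/2$ means at least two observations per group, and Assumption 2 means at least four. The latter requirement is familiar from heteroskedastic analysis of variance (Akritas and Papadatos, 2004). Our results show that the same two leverage levels suffice in every design.

#### 3.3.2 Many Restrictions

To test whether regressors $Z$ can be excluded, let $W$ contain only the controls. Model (1) is then the null hypothesis. Let $\Pi$ be the projection onto the columns of $MZ$, with rank $k\ge1$. We use $y'Ay$ with
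$$A=\Pi-MD_xM,\qquad x=\kappa\operatorname{dg}(\Pi). \tag{7}$$
This matrix has zero diagonal and satisfies $A=MAM$.

#### 3.3.3 Weak Instruments with Many Controls

Suppose $Y=X\beta+W\gamma+u$, with $X$ endogenous and instruments $Z$. Under the hypothesis $\beta=\beta_0$, the vector $y=Y-X\beta_0$ satisfies (1). The statistic based on (7) is then an Anderson–Rubin statistic, and its null distribution does not depend on the strength of the instruments.

## 4 Results

### 4.1 Point Estimation

With Gaussian errors of known variance, the bias-corrected plug-in estimator has variance of order $\|B\mu\|^2+\|B\|_F^2$. The first result shows that (2) attains this order, even when $H$ is singular.

**Theorem 1.** *Let Assumption 1 hold and let $h\le1/2$. The system in (2) has a solution, all solutions give the same $A$, and*
$$\|B\|_F^2\le\|A\|_F^2\le2\|B\|_F^2.$$
*For every $\gamma$, the estimator $\hat\theta$ is unbiased and $V\le C(\|B\mu\|^2+\|B\|_F^2)$.*

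**Remark 2.** With clustered errors, $H$ is replaced by a Khatri–Rao product of $M$ with itself. Kolesár et al. (2026) note that no general condition for its invertibility is known. Inequality (10) in the Appendix supplies one: every diagonal block of $P$ has operator norm below $1/2$.

### 4.2 Variance Estimation

The next inequality is our main technical result. It holds for every orthogonal projection $P$.

**Theorem 2.** *If $h<1/3$, then for every symmetric matrix $s$,*
$$\langle s,\mathcal H(s)\rangle\ge\frac{1-3h}{90}\,\|s\|_F^2.$$

For a single group of three observations, $h=1/3$ and $\mathcal H(2I-\mathbf 1\mathbf 1')=0$. The condition therefore cannot be relaxed.

**Theorem 3.** *Let Assumptions 1 and 2 hold.*

*(a) For every $\gamma$ and every nonzero symmetric $A$ with zero diagonal, $\mathbb E[\hat V]=V$ and*
$$\mathbb E\big[(\hat V/V-1)^2\big]\le C\,\frac{\|b\|_\infty^2+\|A\|^2}{\|b\|^2+\|A\|_F^2}.$$

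*(b) If $A$ is given by (2) and Assumption 3 holds, then*
$$\hat V^{-1/2}(\hat\theta-\theta)\to_d\mathcal N(0,1).$$

The usual interval $\hat\theta\pm z_{1-\alpha/2}\hat V^{1/2}$ thus has asymptotically exact coverage, however large the nuisance coefficients are. Part (a) also applies to jackknife and leave-one-out statistics, since these have zero diagonal.

### 4.3 Tests of Few or Many Restrictions

Suppose $A=MAM$ has zero diagonal, as in (7). Then $b=0$, and $V$ can be estimated by
$$\hat V_0=2\langle A\odot A,\tilde S\rangle.$$
When a few eigenvalues of $A$ are large, the null distribution is not normal. We approximate it by a weighted chi-squared variable plus a normal one. Related approximations appear in Kline et al. (2020) and Anatolyev and Sølvsten (2023).

Let $\delta=\max_i\|a_i\|/\|A\|_F$. The critical value is built in three steps.

1. Let the diagonal matrix $\Lambda$ contain the eigenvalues of $A$ that exceed $\delta^{1/4}\|A\|_F$ in absolute value. Let $U$ contain their orthonormal eigenvectors.
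2. Let $\hat\Omega$ be the positive semidefinite part of $U'D_{\tilde\sigma^2}U$. Let $\hat\lambda_j$ be those eigenvalues of $\hat\Omega^{1/2}\Lambda\hat\Omega^{1/2}$ that exceed $\delta^{1/8}|\hat V_0|^{1/2}$ in absolute value.
3. Let $\hat c$ be the $1-\alpha$ quantile, given the data, of
$$\sum_j\hat\lambda_j(\xi_j^2-1)+\Big(\hat V_0-2\sum_j\hat\lambda_j^2\Big)_+^{1/2}\xi_0, \tag{8}$$
where the $\xi_j$ are independent standard normal variables.

**Theorem 4.** *Let Assumptions 1 and 2 hold, and fix $\alpha\in(0,1)$.*

*(a) If (1) holds and $\delta\to0$, then $\mathbb P[y'Ay>\hat c]\to\alpha$.*

*(b) Let $A$ be given by (7) and put $\bar\pi=\max_i\Pi_{ii}$. If $\bar\pi\le1/5$ and $\bar\pi/k\to0$, then $\delta\to0$. Moreover, $\mathbb P[y'Ay>\hat c]\to1$ under alternatives $y=W\gamma+\Delta+u$ with $\Pi\Delta=\Delta$, $\|\Delta\|_\infty=O(1)$ and $\|\Delta\|^2/\sqrt k\to\infty$.*

The theorem covers fixed $k$, $k$ proportional to $n$, and every rate in between. The order $\sqrt k$ is the usual detection boundary for unstructured alternatives (Mikusheva and Sun, 2022).

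### 4.4 Sharpness of the Leverage Conditions

The last result applies to all estimators, whether or not they are invariant or unbiased.

**Theorem 5.**

*(a) Fix $m\ge2$. There are designs with $n=2mJ$ and $h=1/2+1/(2m)$, and projections $B$ of rank $J$, such that every estimator $\check\theta$ satisfies*
$$\liminf_{J\to\infty}\ \sup\ \mathbb P\big[|\check\theta-\theta|\ge J/3\big]\ge1/2.$$
*The supremum is over $\gamma$ with $\theta\le2J$ and over Gaussian errors with variances in $[1,2]$.*

*(b) Consider $J$ groups of three observations, so that $h=1/3$, and let $B=P$. Let the outcomes be independent and binary, with group means in $[1/4,3/4]$. Assumptions 1 and 3 hold, but no estimator $\check V$ satisfies $\check V/V\to_p1$ uniformly over the means.*

In part (a), the known-variance error is of order $\sqrt J$ and the plug-in bias is of order $J$. So above one half, the leave-one-out theory cannot dispense with a restriction on the regression function. Both thresholds are worst cases over designs, and particular designs with larger leverage may behave well.

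## 5 Conclusion

With unrestricted coefficients, estimating a quadratic form at the known-variance rate is possible in every design with leverage at most one half. Consistent standard errors are possible in every design with leverage bounded below one third. Both constants are sharp.

The variance results concern one outcome with independent errors. We have not treated clusters or bilinear forms in two outcomes, which arise with heterogeneous treatment effects. Nor have we given confidence intervals for $\theta$ when Assumption 3 fails, or studied finite-sample performance. Faster computation of $\tilde S$ would be needed for large data sets.

## Appendix: Proofs

Write $m_i$ for column $i$ of $M$ and $\Sigma=D_{\sigma^2}$. Since $x'Hx=\|MD_xM\|_F^2$, we have $0\preceq H\preceq I$.

Under Assumption 2, the identity $H=I-2D_{\operatorname{dg}(P)}+P\odot P$ gives $\|\kappa\|\le3$. Each diagonal entry of $H$ exceeds the sum of the other entries in its row by $M_{ii}(2M_{ii}-1)\ge2/9$. As in CJN, the bound of Varah (1975) then gives
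$$\|\kappa x\|_\infty\le\tfrac92\|x\|_\infty. \tag{9}$$
Under Assumption 1, $\operatorname{Var}(u'Xu)\le C\|X\|_F^2$. The covariance matrices of $q$ and $\tilde\sigma^2$ are therefore bounded by $CI$.

### A.1 Proof of Theorem 1

For diagonal $D$,
$$\begin{aligned}\|MDM\|_F^2&=\|D\|_F^2-\|PD\|_F^2-\|DP\|_F^2+\|PDP\|_F^2\\&\ge(1-2h)\|D\|_F^2+\|PDP\|_F^2.\end{aligned} \tag{10}$$
The same holds for block-diagonal $D$ if $h$ denotes the largest operator norm of a diagonal block of $P$.

If $h\le1/2$, then
$$|\langle B,D\rangle|=|\langle B,PDP\rangle|\le\|B\|_F\|MDM\|_F.$$
So $MDM\mapsto\langle B,D\rangle$ is a well-defined linear functional of norm at most $\|B\|_F$. It is represented by a unique matrix $MD_xM$, and $\|MD_xM\|_F\le\|B\|_F$. The representation property is exactly $Hx=\operatorname{dg}(B)$.

The matrices $B$ and $MD_xM$ are orthogonal, which gives the bounds on $\|A\|_F$. Since $A$ has zero diagonal and $A\mu=B\mu$, the remaining claims follow from (3). ∎

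### A.2 Proof of Theorem 2

For symmetric $R$ and $s$, define
$$\Phi_R(s)=\sum_{i,j,k,l}s_{ij}s_{kl}\big(R_{ik}^2R_{jl}^2+2R_{ik}R_{il}R_{jk}R_{jl}\big).$$
Then $\Phi_M(s)=\langle s,\mathcal H(s)\rangle$. If $R\succeq0$ and $v_i$ are the columns of $R^{1/2}$, then $3\Phi_R(s)$ is the squared norm of
$$\sum_{i,j}s_{ij}\big(v_i\otimes v_i\otimes v_j\otimes v_j+v_i\otimes v_j\otimes v_i\otimes v_j+v_i\otimes v_j\otimes v_j\otimes v_i\big).$$
Hence $\Phi_R\ge0$ whenever $R\succeq0$.

**Step 1: Equalizing the diagonal.** Let $E$ be diagonal with $E_{ii}^2=2/(3M_{ii})\le1$, and put $\bar M=EME$. Then
$$\Phi_M(s)=\Phi_{\bar M}(E^{-2}sE^{-2}),\qquad \|E^{-2}sE^{-2}\|_F\ge\|s\|_F.$$
It suffices to prove the bound for $\Phi_{\bar M}$.

Put $\varepsilon=(1-3h)/3$ and $R=I-\bar M$. Since $\|\bar M\|\le2/(3(1-h))\le1-\varepsilon$, we have $\varepsilon I\preceq R\preceq I$ and $R_{ll}=1/3$. The relations $R^2\preceq R$ and $R-\varepsilon I\succeq0$ imply
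$$\sum_{k\ne l}R_{kl}^2\le\tfrac29,\qquad |R_{kl}|\le\tfrac13-\varepsilon\quad(k\ne l). \tag{11}$$
Let $L=R\odot R$. Then $0\preceq L\preceq I/3$ and $\bar M\odot\bar M=I/3+L$.

**Step 2: Expansion.** Let $s_l$ and $r_l$ be the columns of $s$ and $R$. Put
$$d=\operatorname{dg}(s),\qquad D=D_d,\qquad w_l=s_l\odot r_l,\qquad t_l=r_l'w_l.$$
The first sum in $\Phi_{\bar M}(s)$ equals
$$\tfrac19\|s\|_F^2+\tfrac23\sum_ls_l'Ls_l+\operatorname{tr}(sLsL).$$
In $\sum s_{ij}s_{kl}\bar M_{ik}\bar M_{il}\bar M_{jk}\bar M_{jl}$, substitute $\bar M=I-R$. The terms with zero, one, two and three factors of $R$ are, respectively,
$$\|d\|^2,\qquad-\tfrac43\|d\|^2,\qquad4d't+2\sum_l\|w_l\|^2,\qquad-4\sum_lw_l'Rw_l.$$
Collecting terms gives
$$\Phi_{\bar M}(s)=\tfrac19\|s\|_F^2-\tfrac23\|d\|^2+8d't+\sum_l\Big(\tfrac23s_l'Ls_l+4\|w_l\|^2-8w_l'Rw_l\Big)+\Phi_R(s). \tag{12}$$

**Step 3: A bound for each column.** For a symmetric matrix $Y$ and a unit vector $v$,
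$$\|Y\|_F^2\ge2\|Yv\|^2-(v'Yv)^2.$$
Take $Y=R^{1/2}D_{s_l}R^{1/2}$ and $v=\sqrt3R^{1/2}e_l$, where $e_l$ is the $l$th coordinate vector. This yields
$$s_l'Ls_l\ge6w_l'Rw_l-9t_l^2.$$
By the Cauchy–Schwarz inequality,
$$w_l'\bar Mw_l\ge\frac{(e_l'\bar Mw_l)^2}{\bar M_{ll}}=\tfrac32\big(d_l/3-t_l\big)^2.$$
The $l$th summand in (12) is therefore at least
$$4w_l'\bar Mw_l-6t_l^2\ge\tfrac23d_l^2-4d_lt_l.$$
Consequently,
$$\Phi_{\bar M}(s)\ge\tfrac19\|s\|_F^2+4d't+\Phi_R(s). \tag{13}$$

**Step 4: The last term.** The bilinear form associated with $\Phi_R$, evaluated at $(s,D)$, equals $3\langle s,LDL\rangle$. Thus $\Phi_R(s+D)\ge0$ gives
$$\Phi_R(s)\ge-6\langle s,LDL\rangle-3d'(L\odot L)d. \tag{14}$$

**Step 5: Completing the square.** Put $N=I-3L$ and $Q=N\odot N$. Then $0\preceq N\preceq I$ and $Q=I/3+9L\odot L$. Also,
$$4d't-6\langle s,LDL\rangle=\big\langle s,\,2(DL+LD)-6LDL\big\rangle=\tfrac23\langle s,D-NDN\rangle.$$
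Combining this with (13) and (14),
$$\Phi_{\bar M}(s)\ge\tfrac19\|s-3NDN\|_F^2-\|NDN\|_F^2+\tfrac79\|d\|^2-\tfrac13d'Qd.$$
Now $\operatorname{dg}(NDN)=Qd$, and $\|NDN\|_F^2\le\|N^{1/2}DN^{1/2}\|_F^2=d'Qd$. Let $F$ be the off-diagonal part of $s-3NDN$. We obtain
$$\Phi_{\bar M}(s)\ge\tfrac19\|F\|_F^2+d'\big(\tfrac23I-Q\big)\big(\tfrac43I-Q\big)d.$$
The entries of $Q$ are nonnegative. By (11), its row sums are at most
$$\tfrac49+9\big(\tfrac13-\varepsilon\big)^2\cdot\tfrac29\le\tfrac23-\tfrac23\varepsilon.$$
Hence $\Phi_{\bar M}(s)\ge\frac19\|F\|_F^2+\frac49\varepsilon\|d\|^2$. Finally,
$$\|s\|_F^2\le\|d\|^2+2\|F\|_F^2+18\|NDN\|_F^2\le13\|d\|^2+2\|F\|_F^2.$$
It follows that $\Phi_{\bar M}(s)\ge(\varepsilon/30)\|s\|_F^2$. ∎

### A.3 Variance Bounds

Assumptions 1 and 2 are in force. The first lemma bounds a variance through expected derivatives, in the spirit of Adamczak and Wolff (2015).

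**Lemma 1.** *Let $p_i=c_i+\ell_i'u+u'Y_iu$ with $Y_i$ symmetric, and let $f=\sum_iq_ip_i$. Then*
$$\operatorname{Var}(f)\le C\bigg\{\|\mathbb E[p]\|^2+\sum_i\big(\|\ell_i\|^2+\|Y_i\|_F^2\big)+\Big\|\sum_i\mathbb E[q_i]Y_i\Big\|_F^2+\Big\|\sum_i\mathbb E[q_i\nabla p_i]\Big\|^2\bigg\}.$$

*Proof.* Define the Appell polynomials of $u_i$ by $\phi_{i,0}=1$, $\phi_{i,r}'=r\phi_{i,r-1}$ and $\mathbb E[\phi_{i,r}(u_i)]=0$ for $1\le r\le4$. Their second moments are bounded by $C$.

For multi-indices $\beta$ of degree at most four, the products $\phi_\beta=\prod_i\phi_{i,\beta_i}(u_i)$ form a basis of the quartic polynomials. Moreover, $\mathbb E[\partial^{\beta'}\phi_\beta]$ equals $\beta!$ if $\beta'=\beta$ and is zero otherwise. Hence
$$f-\mathbb E[f]=\sum_{\beta\ne0}\mathbb E[\partial^\beta f]\,\phi_\beta/\beta!.$$
Terms with different supports are uncorrelated, and at most six terms share a support. Therefore
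$$\operatorname{Var}(f)\le C\sum_{r=1}^4\|\mathbb E[\nabla^rf]\|_F^2.$$

We bound the four terms using $q_i=(m_i'u)^2$. The fourth derivative is a fixed combination of index permutations of $\sum_im_i\otimes m_i\otimes Y_i$. This tensor has squared norm
$$\sum_{i,j}H_{ij}\langle Y_i,Y_j\rangle\le\sum_i\|Y_i\|_F^2.$$
The expected third derivative is bounded in the same way, with $\ell_i$ in place of $Y_i$.

Next,
$$\mathbb E[\nabla^2f]=2MD_{\mathbb E[p]}M+2\sum_i\mathbb E[q_i]Y_i+4\sum_i\big\{m_i(Y_i\Sigma m_i)'+(Y_i\Sigma m_i)m_i'\big\}.$$
The last sum is controlled by the inequality $\|\sum_im_iv_i'\|_F^2\le\sum_i\|v_i\|^2$, which holds for any vectors $v_i$.

Finally,
$$\mathbb E[\nabla f]=2\sum_im_i\mathbb E[\hat u_ip_i]+\sum_i\mathbb E[q_i\nabla p_i],$$
and $(\mathbb E[\hat u_ip_i])^2\le C\operatorname{Var}(p_i)\le C(\|\ell_i\|^2+\|Y_i\|_F^2)$. ∎

**Lemma 2.** *Let $\Xi$ be symmetric and $g=\mathcal H^{-1}(\Xi)$. Then*
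$$\|g\|_F^2+\|gH\sigma^2\|^2+\operatorname{Var}\langle\Xi,\tilde S\rangle\le C\big(\|\Xi\|_F^2+\|\Xi\sigma^2\|^2\big).$$

*Proof.* Theorem 2 gives $\|g\|_F\le C\|\Xi\|_F$. For any unit vector $v$,
$$v'\mathcal X(g)\sigma^2=\big\langle g,(MD_vM)\odot(M\Sigma M)\big\rangle\le C\|g\|_F,$$
because $\|MD_vM\|_F\le1$ and the entries of $M\Sigma M$ are bounded. By (5),
$$gH\sigma^2=\kappa\big\{\Xi\sigma^2-2\mathcal X(g)\sigma^2\big\},$$
which bounds the second term.

For the third term, write $\langle\Xi,\tilde S\rangle=q'gq$ and apply Lemma 1 with $p=gq$. Here $\ell_i=0$ and $Y_i=MD_{g_i}M$, where $g_i$ is column $i$ of $g$. Thus
$$\sum_i\|Y_i\|_F^2\le\|g\|_F^2,\qquad \mathbb E[p]=gH\sigma^2,\qquad\sum_i\mathbb E[q_i]Y_i=MD_{gH\sigma^2}M.$$
Lastly,
$$\sum_i\mathbb E[q_i\nabla p_i]=2\sum_jm_j\sum_k(gH)_{jk}M_{jk}\mathbb E[u_k^3].$$
Applying the Cauchy–Schwarz inequality in $k$ bounds its norm by $C\|gH\|_F\le C\|g\|_F$. ∎

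**Lemma 3.** *Let $\bar a=\max_i\|a_i\|$. For $\Xi=A\odot A$ and for $\Xi=\Gamma$,*
$$\|\Xi\|_F+\|\Xi\sigma^2\|\le C\bar a\|A\|_F.$$

*Proof.* For $A\odot A$, both squared norms are at most $C\sum_i\|a_i\|^4\le C\bar a^2\|A\|_F^2$.

It remains to treat $\Xi=\sum_iG_i\odot a_ia_i'$. We have $\sum_i(G_i)_{jl}^2=\|\kappa(m_j\odot m_l)\|^2\le9$. Hence $\Xi_{jl}^2\le9\sum_iA_{ij}^2A_{il}^2$, and so $\|\Xi\|_F^2\le9\sum_i\|a_i\|^4$.

Also $\|G_i\|\le3$. For a unit vector $v$, this gives
$$v'\Xi\sigma^2=\sum_i(v\odot a_i)'G_i(\sigma^2\odot a_i)\le C\Big(\sum_i\|v\odot a_i\|^2\Big)^{1/2}\|A\|_F\le C\bar a\|A\|_F.\qquad∎$$

### A.4 Proof of Theorem 3

**(a)** Since $\operatorname{dg}(G_i)=H\kappa_i=e_i$ and $A_{ii}=0$,
$$\mathbb E[\tilde\sigma_i^2\,a_i'u]=A_{ii}\mathbb E[u_i^3]=0. \tag{15}$$
Together with (4), this gives
$$\mathbb E[\tilde\sigma_i^2(a_i'y)^2]=b_i^2\sigma_i^2+\sum_jA_{ij}^2S_{ij}+2\langle G_i\odot a_ia_i',S\rangle.$$
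Sum over $i$, multiply by four and subtract $\langle\Gamma,S\rangle$. The result is (3), so $\hat V$ is unbiased.

Apply Lemma 1 with $p_i=\sum_j\kappa_{ij}(b_j+a_j'u)^2$, so that $f=\sum_j\tilde\sigma_j^2(a_j'y)^2$. As $\|\kappa\|\le3$, the first two terms in that lemma are at most $C\sum_j(b_j^4+\|a_j\|^4)$. For the other two, $\kappa\mathbb E[q]=\sigma^2$ and (15) give
$$\sum_i\mathbb E[q_i]Y_i=A\Sigma A,\qquad\sum_i\mathbb E[q_i\nabla p_i]=2A\Sigma b.$$
Lemmas 2 and 3 bound the variance of $\langle\Gamma,\tilde S\rangle$. Since $\bar a\le\|A\|$, we conclude that
$$\operatorname{Var}(\hat V)\le C\big(\|b\|_\infty^2+\|A\|^2\big)\big(\|b\|^2+\|A\|_F^2\big).$$
The claim follows because $V\ge(\|b\|^2+\|A\|_F^2)/C$.

**(b)** By (9), $\|A\|\le\frac92\|B\|$. We also have $b=B\mu$ and $\|A\|_F\ge\|B\|_F$. Assumption 3 and part (a) thus give $\hat V/V\to_p1$.

We use the invariance principle of Mossel, O'Donnell and Oleszkiewicz (2010, Theorem 2.1). It applies to a multilinear polynomial of bounded degree and unit variance in independent standardized variables with bounded third absolute moments. The influence of a variable is the sum of the squared coefficients of the monomials containing it. If the largest influence tends to zero, then replacing the variables by standard normals changes the distribution function by $o(1)$ uniformly.

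For $(2b'u+u'Au)/\sqrt V$, the influences are at most $C(b_i^2+\|a_i\|^2)/V$, which tends to zero uniformly in $i$. We may therefore take $u$ Gaussian. The statistic can then be written as
$$\sum_j\big\{2\zeta_j\xi_j+\lambda_j(\xi_j^2-1)\big\},$$
where the $\lambda_j$ are the eigenvalues of $\Sigma^{1/2}A\Sigma^{1/2}$ and $V=4\|\zeta\|^2+2\|\lambda\|^2$. Its cumulant of order $r\ge3$ is bounded in absolute value by a constant times $\|\lambda\|_\infty^{r-2}V$. Since $\|\lambda\|_\infty^2/V\to0$, the standardized statistic is asymptotically standard normal. ∎

### A.5 Proof of Theorem 4

**(a)** Rescale so that $\|A\|_F=1$. Then $V$ is bounded away from zero and infinity, and Lemmas 2 and 3 give $\hat V_0-V\to_p0$. The influences of $u'Au$ are $O(\delta^2)$. As in Section A.4, its distribution function is uniformly close to that of $\sum_j\lambda_j(\xi_j^2-1)$, where $2\|\lambda\|^2=V$.

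The matrix $U$ has at most $\delta^{-1/2}$ columns. Its rows $U_i$ satisfy $\|U_i\|^2\le\|a_i\|^2/\delta^{1/2}\le\delta^{3/2}$. Hence
$$\sum_i\|U_i\|^4\le\delta. \tag{16}$$
Let $\Omega=U'\Sigma U$. The covariance bound for $\tilde\sigma^2$ and (16) imply $\mathbb E\|U'D_{\tilde\sigma^2}U-\Omega\|_F^2\le C\delta$. Projection onto the positive semidefinite cone is nonexpansive, and $\Omega\succeq I/C$. Therefore $\|\hat\Omega^{1/2}-\Omega^{1/2}\|=O_p(\delta^{1/2})$.

The matrices $\Omega^{1/2}\Lambda\Omega^{1/2}$ and $\Sigma^{1/2}U\Lambda U'\Sigma^{1/2}$ have the same nonzero eigenvalues. The latter is within $C\delta^{1/4}$ of $\Sigma^{1/2}A\Sigma^{1/2}$ in operator norm. By Weyl's inequality, the ordered eigenvalues of $\hat\Omega^{1/2}\Lambda\hat\Omega^{1/2}$, padded with zeros, are uniformly within $O_p(\delta^{1/4})$ of the ordered $\lambda_j$.

Set the discarded eigenvalues to zero. The retained ones exceed a threshold of order $\delta^{1/8}$, so their relative errors vanish uniformly. Thus
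$$\|\hat\lambda-\lambda\|_\infty\to_p0,\qquad\|\hat\lambda\|^2\le(1+o_p(1))\|\lambda\|^2.$$
It follows that the variance of (8) is $V+o_p(1)$, and that $\sum_j\hat\lambda_j^r-\sum_j\lambda_j^r\to_p0$ for every $r\ge3$. So each cumulant of (8) differs by $o_p(1)$ from that of $\sum_j\lambda_j(\xi_j^2-1)$.

Every subsequence has a further subsequence along which the latter variable converges, with all its moments, to a nondegenerate variable of the form
$$\sum_j\lambda_j^*(\xi_j^2-1)+\tau\xi_0.$$
This law is determined by its moments. Its distribution function is continuous and strictly increasing on its support, which is an interval. Hence $\hat c$ converges in probability to its $1-\alpha$ quantile, and the rejection probability tends to $\alpha$.

**(b)** We return to the original scale. By (9), $\|x\|_\infty\le\frac92\bar\pi\le\frac9{10}$. Moreover,
$$k\ge\|A\|_F^2=k-\operatorname{dg}(\Pi)'\kappa\operatorname{dg}(\Pi)\ge k-3\bar\pi k\ge2k/5,$$
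and $\bar a\le\bar\pi^{1/2}+\frac92\bar\pi$. Thus $\delta^2\le C\bar\pi/k\to0$.

Under the alternative,
$$\mathbb E[y'Ay]=\|\Delta\|^2-\sum_ix_i\Delta_i^2\ge\|\Delta\|^2/10,$$
and $\operatorname{Var}(y'Ay)\le C(\|\Delta\|^2+k)=o(\|\Delta\|^4)$. It remains to show that $\hat c\le o_p(\|\Delta\|^2)$. By Chebyshev's inequality, $\hat c$ is at most a constant times $|\hat V_0|^{1/2}+\sqrt k\|\hat\Omega\|$.

Write $q=q^0+e$, where $q^0=(Mu)\odot(Mu)$. Since $\|\Delta\|_\infty=O(1)$, we have $\|e\|=O_p(\|\Delta\|)$. Let $g=\mathcal H^{-1}(2A\odot A)$. Lemmas 2 and 3 give
$$\|g\|_F=O(\sqrt k),\qquad\|gq^0\|=O_p(\sqrt k),\qquad q^{0\prime}gq^0=O_p(k).$$
Hence $\hat V_0=q'gq=O_p(k+\sqrt k\|\Delta\|^2)=o_p(\|\Delta\|^4)$.

By (16), $\|U'D_{\kappa e}U\|\le3\delta^{1/2}\|e\|$. Since $\delta\le Ck^{-1/2}$,
$$\sqrt k\|\hat\Omega\|=O_p\big(\sqrt k+k^{1/4}\|\Delta\|\big)=o_p(\|\Delta\|^2).\qquad∎$$

### A.6 Proof of Theorem 5

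**(a)** Take $J$ blocks, each with $m$ units observed in two periods. The regressors are unit dummies and block-by-period dummies. Put $v=\mathbf 1/\sqrt m\in\mathbb R^m$. Within a block, the regressors span
$$\{(a,a):a\perp v\}\oplus\operatorname{span}\{(v,0)\}\oplus\operatorname{span}\{(0,v)\}.$$
Every leverage equals $\frac12(1-\frac1m)+\frac1m$. Let $B$ project onto the span of the $J$ vectors $(v,0)$.

Consider two priors, both independent across blocks. Under each, $a$ has independent $\mathcal N(0,n^2)$ coordinates in an orthonormal basis of $v^\perp$.

- Under the first, the error variances in the two periods are $(2,1)$. The coefficient on $(v,0)$ is zero and that on $(0,v)$ is standard normal.
- Under the second, the error variances are $(1,2)$. The coefficient on $(v,0)$ is standard normal and that on $(0,v)$ is zero.

The coordinates of $y$ along $(v,0)$ and $(0,v)$ are independent $\mathcal N(0,2)$ under both priors. The remaining coordinates form $J(m-1)$ independent pairs. In each pair, the difference $z$ is $\mathcal N(0,3)$. Given $z$, the sum is $\mathcal N(\pm z/3,\,4n^2+8/3)$, with the sign determined by the prior.

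The Kullback–Leibler divergence between the two laws of $y$ is therefore at most $J(m-1)/(6n^2)$, which tends to zero. So does their total variation distance. Yet $\theta=0$ under the first prior and $\theta\sim\chi^2_J$ under the second. Since $\chi_J^2/J\to_p1$, the probabilities of $|\check\theta-\theta|\ge J/3$ under the two priors sum to at least $1-o(1)$. Restricting the second prior to $\theta\le2J$ changes this by $o(1)$.

**(b)** Here $A=P-M/2$, so
$$\hat\theta=\sum_{j=1}^J(y_{j1}y_{j2}+y_{j1}y_{j3}+y_{j2}y_{j3}).$$
If group $j$ has mean $\nu_j$, then
$$V=\sum_j(3\nu_j^2+6\nu_j^3-9\nu_j^4).$$
Assumption 1 is immediate, and the ratio in Assumption 3 is at most $2/J$.

Draw the $\nu_j$ independently from one of two distributions. The first puts masses $1/8,3/4,1/8$ on $1/4,1/2,3/4$. The second puts equal masses on $3/8$ and $5/8$. Their first three moments agree, so they induce the same law of $y$.

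Their fourth moments differ, so $V/J$ converges to two different positive constants. A uniformly consistent $\check V$ would make $\check V/J$ converge to both constants under the same law of the data, which is impossible. ∎

## References

Adamczak, R., and P. Wolff (2015): "Concentration Inequalities for Non-Lipschitz Functions with Bounded Derivatives of Higher Order," *Probability Theory and Related Fields*, 162.

Akritas, M. G., and N. Papadatos (2004): "Heteroscedastic One-Way ANOVA and Lack-of-Fit Tests," *Journal of the American Statistical Association*, 99.

Anatolyev, S., and M. Sølvsten (2023): "Testing Many Restrictions under Heteroskedasticity," *Journal of Econometrics*, 236.

Anscombe, F. J. (1961): "Examination of Residuals," *Proceedings of the Fourth Berkeley Symposium*, 1.

Cai, L., W. Li, and X. Guo (2026): "Testing for Peer Effects in Heteroskedastic Fixed-Effects Panels," arXiv:2610.20045.

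Cattaneo, M. D., M. Jansson, and W. K. Newey (2018): "Inference in Linear Regression Models with Many Covariates and Heteroscedasticity," *Journal of the American Statistical Association*, 113.

Chao, J. C., N. R. Swanson, and T. Woutersen (2023): "Jackknife Estimation of a Cluster-Sample IV Regression Model with Many Weak Instruments," *Journal of Econometrics*, 235.

Hartley, H. O., J. N. K. Rao, and G. Kiefer (1969): "Variance Estimation with One Unit per Stratum," *Journal of the American Statistical Association*, 64.

Horn, S. D., and R. A. Horn (1975): "Comparison of Estimators of Heteroscedastic Variances in Linear Models," *Journal of the American Statistical Association*, 70.

Kline, P., R. Saggio, and M. Sølvsten (2020): "Leave-Out Estimation of Variance Components," *Econometrica*, 88.

Kolesár, M., P. Min, W. Wang, and Y. Zhang (2026): "Cluster-Robust Inference for Quadratic Forms," arXiv:2602.13537.

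Lim, D., W. Wang, and Y. Zhang (2024): "A Dimension-Agnostic Bootstrap Anderson–Rubin Test for Instrumental Variable Regressions," working paper.

Mikusheva, A., and L. Sun (2022): "Inference with Many Weak Instruments," *Review of Economic Studies*, 89.

Mikusheva, A., and L. Sun (2024): "Weak Identification with Many Instruments," *Econometrics Journal*, 27.

Mossel, E., R. O'Donnell, and K. Oleszkiewicz (2010): "Noise Stability of Functions with Low Influences: Invariance and Optimality," *Annals of Mathematics*, 171.

Rao, C. R. (1970): "Estimation of Heteroscedastic Variances in Linear Models," *Journal of the American Statistical Association*, 65.

Varah, J. M. (1975): "A Lower Bound for the Smallest Singular Value of a Matrix," *Linear Algebra and Its Applications*, 11.

Yap, L. (2025): "Inference with Many Weak Instruments and Heterogeneity," working paper.
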